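\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bt}{\mathbb T}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rme}{{\rm e}}
\newcommand{\cala}{\mathcal A}
\newcommand{\calb}{\mathcal B}
\newcommand{\calc}{\mathcal C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bohmian trajectories with one vortex in the harmonic oscillator:\\
chaos for every non-circular vortex path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
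\maketitle

\begin{abstract}
A superposition of the two lowest levels of the planar isotropic oscillator has, in general, one vortex, which moves on an ellipse. Borondo, Luque, Villanueva and Wisniacki showed that the Bohmian trajectories are integrable when this ellipse is a point or a circle, and observed chaos numerically in other cases. We prove that there are no further integrable cases. For every non-circular ellipse, with no smallness or genericity assumption, there are infinitely many disjoint invariant layers, each of which contains a horseshoe. The topological entropy is therefore positive, and there is no analytic first integral. The layers are bounded by invariant tori, which confine all trajectories. We also compute the leading term of the exponentially small Floquet exponent of a saddle orbit in each layer. The proof reduces the dynamics far from the vortex to an explicit complex map, whose separatrix is shown to diverge.
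\end{abstract}

\section{Introduction}

In Bohm's formulation of quantum mechanics a particle follows the gradient of the phase of the wave function \cite{Bohm}. Its motion can be chaotic even if the classical system is integrable, and this has been proposed as a mechanism by which ensembles approach Born's rule \cite{VW}. Frisk \cite{Frisk} related the chaos to the vortices, that is, the zeros of the wave function. Wisniacki and Pujals \cite{WP} gave a geometric argument for transverse homoclinic orbits in a simplified model, an isotropic point vortex carried along a periodic path. Later work has described the scattering of trajectories by moving vortices through local approximations and numerical experiments \cite{EKC,CT}. The slow drift far from the vortices has also been studied numerically \cite{Und}.

The basic example is a superposition of the ground state and the first excited level of the two dimensional isotropic oscillator. Borondo, Luque, Villanueva and Wisniacki \cite{BLVW} reduced it to a canonical form with three real amplitudes $A,B,C$ and found a time-reversal symmetry. They proved integrability for $A=0$ and for $B=C$, and used KAM theory near these two cases. Their classification lists all the other states as non-integrable, on the evidence of stroboscopic plots. We know of no published proof of this entry. The model of \cite{WP} does not supply one, since the oscillator has an isotropic vortex only in the integrable case $B=C$. Theorems on generic analytic systems \cite{Zehnder,BFLS} do not decide the question for a given state either.

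In this paper we prove that every state with $A\ne0$ and $B\ne C$ is chaotic, which completes the classification. As the amplitudes are arbitrary, we take the small parameter from phase space: a distant particle turns much more slowly than the vortex. The resonances between the two motions are exponentially thin, and we show that all the sufficiently distant ones in an explicit sequence have split separatrices. We do not estimate the splitting. Instead, we show that closed separatrices would give a convergent invariant curve for a limit map, and then that this map has no such curve.

Several ingredients come from the theory of exponentially small splitting. The passage to a limit problem near a complex singularity is due to Lazutkin \cite{Laz,Gel}; see \cite{BGM} for recent results on generalized standard maps. The integral operator in Lemma~\ref{lem:box} is of the kind used by Sauzin \cite{Sauzin}. Our limit map is a complex version of Chirikov's separatrix map \cite{Chirikov}. The sign argument of Section~\ref{sec:limit} has precedents in the work of Suris on standard-like maps \cite{Suris} and of Gelfreich and Sauzin on the H\'enon map \cite{GS}.

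\section{Quantum trajectories and reversible maps}\label{sec:tools}

With $\hbar=1$ and unit mass, the trajectories guided by $\psi$ solve
\begin{equation}\label{eq:guide}
\dot{\mathbf r}=\Im\frac{\nabla\psi}{\psi},\qquad \mathbf r=(x,y),\quad r=|\mathbf r|.
\end{equation}
In our problem this field is $2\pi$-periodic in $t$. The phase space is thus $\br^2\times\bt$, with $\bt=\br/2\pi\mathbb Z$, minus the path of the vortex. A first integral is a function on phase space that is constant along trajectories.

We will study \eqref{eq:guide} through maps $T$ of a cylinder with coordinates $(\xi,J)\in\bt\times\br$. We call $T$ reversible if $\Theta T\Theta=T^{-1}$, where $\Theta(\xi,J)=(-\xi,J)$. Three known results will be needed.

\begin{enumerate}
\item[(R1)] Let $\kappa\ne0$ and let $\kappa J_\circ/2\pi$ be Diophantine. A real-analytic reversible map that is close enough to $(\xi,J)\mapsto(\xi-\kappa J,J)$, on a fixed complex neighbourhood of $\bt\times\{J_\circ\}$, has an analytic invariant curve close to $J=J_\circ$ \cite{Sev}.
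\item[(R2)] Suppose that the stable and unstable curves of a saddle of a smooth surface diffeomorphism cross topologically, perhaps with a tangency. Then every neighbourhood of the closure of this homoclinic orbit contains a compact invariant set of positive entropy \cite{BW}. By Katok's theorem \cite{Katok}, it also contains a hyperbolic horseshoe, and hence transverse homoclinic points.
\item[(R3)] A real-analytic function that is invariant under a surface diffeomorphism, on a connected neighbourhood of the closure of a transverse homoclinic orbit, is constant \cite{Moser}.
\end{enumerate}

\section{Model and classification}\label{sec:model}

We consider the Hamiltonian $\frac12(-\nabla^2+r^2)$ and the states
\begin{equation}\label{eq:psi}
\psi=\frac1{\sqrt\pi}\Big(\cala\,\rme^{\rmi t}+\sqrt2\,(\calb x+\calc y)\Big)\rme^{-2\rmi t}\,\rme^{-r^2/2},
\qquad \Im(\overline\calb\,\calc)\ne0.
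\end{equation}
The last condition says that there is exactly one vortex at each time. Let us recall the canonical form of \cite{BLVW}. Choose the global phase so that $\calb^2+\calc^2\ge0$. The real and imaginary parts of the vector $(\calb,\calc)$ are then orthogonal, and we take the axes along them. After a shift of time,
\[
(\cala,\calb,\calc)=(A,B,\rmi C),\qquad A\ge0,\quad B\ge C>0.
\]
The vortex moves on the ellipse with semi-axes $a=A/(\sqrt2B)$ and $b=A/(\sqrt2C)$. If $A=0$ then $r^2$ is a first integral, and if $B=C$ then $|\psi|^2$ is one \cite{BLVW}.

From now on $A>0$ and $B>C$, so that $0<a<b$. We introduce the positive constants
\[
\mu=\frac{a^2+b^2}{2ab},\quad \kappa=\pi\mu,\quad
\delta=\frac{a^{-2}-b^{-2}}2,\quad
\nu=\mu\operatorname{artanh}\frac ab-\frac12,\quad
c=\sqrt{\frac{2\pi}\delta},
\]
and the sequences
\begin{equation}\label{eq:Nn}
N_n=\frac{2n+1}\mu,\qquad \lambda_n=\sqrt{2\kappa c}\;\rme^{-\nu N_n/2}.
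\end{equation}

\begin{theorem}\label{thm:main}
For every $A>0$ and $B>C>0$ there is an $n_0$ such that the following holds for all $n\ge n_0$.
\begin{enumerate}
\item[(i)] Two invariant tori surrounding the origin bound a compact invariant layer $\mathcal L_n$ contained in $\{|r^2-N_n|<1/(2\mu)\}$.
\item[(ii)] The layer contains a hyperbolic periodic orbit of period $2\pi(2n+1)$. As $n\to\infty$, it satisfies $r^2=N_n+o(1)$ and its multipliers are $\exp\big(\pm2\lambda_n(1+o(1))\big)$.
\item[(iii)] The stable and unstable manifolds of this orbit cross. The layer contains a horseshoe, and the stroboscopic map has positive topological entropy on it.
\item[(iv)] Every real-analytic first integral on a connected neighbourhood of $\mathcal L_n$ is constant.
\end{enumerate}
\end{theorem}

Together with the two integrable cases and (R3), this gives the classification.

\begin{corollary}\label{cor:class}
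For the state \eqref{eq:psi} the following are equivalent: there is a non-constant real-analytic first integral; there is no transverse homoclinic orbit; $\cala\,(\calb^2+\calc^2)=0$.
\end{corollary}

The next three sections prove the theorem. All constants may depend on $a$ and $b$, and $f\asymp g$ means that $f/g$ lies between two positive constants.

\section{The dynamics far from the vortex}\label{sec:return}

Write $x=\sqrt N\cos\phi$, $y=\sqrt N\sin\phi$, and
\[
\ell_\pm(\phi)=\frac{\cos\phi}a\pm\rmi\frac{\sin\phi}b,\qquad
\zeta_\pm=\sqrt N\,\ell_\pm,\qquad
w_\pm=\zeta_\pm+\rme^{\pm\rmi t},\qquad
\chi_\pm=\frac{\rme^{\pm\rmi t}}{w_\pm}.
\]
The velocity is the gradient of $\frac1{2\rmi}\log(w_+/w_-)$. With $\sigma=(a^{-2}+b^{-2})/2$, this gives
\begin{equation}\label{eq:polar}
\dot\zeta_\pm=\pm\rmi\Big(\frac\sigma{w_\mp}-\frac\delta{w_\pm}\Big),\qquad
\dot N=\rmi(\chi_+-\chi_-),\qquad
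\dot\phi=\frac1{2\rmi\sqrt N}\Big(\frac{\ell_+'}{w_+}-\frac{\ell_-'}{w_-}\Big).
\end{equation}
We will use these equations with complex positions and real time. We replace the angle by
\[
\tau=Nk(\phi),\qquad k(\phi)=\mu\phi+\frac{ab\delta}2\sin2\phi,\qquad k'=ab\,\ell_+\ell_-,
\]
which would advance at unit speed if the vortex stayed at the origin. Using $\zeta_\pm/w_\pm=1-\chi_\pm$ and $\pm\frac{ab}{2\rmi}\ell_\pm'\ell_\mp=\frac12\pm\frac{\rmi ab\delta}2\sin2\phi$, we find that $\bu=(\tau,N)$ satisfies
\begin{equation}\label{eq:u}
\dot\bu=(1,0)+F(\bu,t),\qquad F=\bv_+\chi_++\bv_-\chi_-,\qquad
\bv_\pm=\big(\pm\rmi\mu\phi-\tfrac12,\ \pm\rmi\big).
\end{equation}
The solutions of this system are permuted by the two symmetries
\[
(\Theta\bu)(t)=(-\tau,N)(-t),\qquad (\mathcal S\bu)(t)=(\tau-\kappa N,N)(t+\pi).
\]
The first is the time reversal of \cite{BLVW}, and the second is $\mathbf r(t)\mapsto-\mathbf r(t+\pi)$. They satisfy $\Theta\mathcal S\Theta=\mathcal S^{-1}$.

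In \eqref{eq:u} the angle is $\phi=k^{-1}(\vartheta)$, with $\vartheta=\tau/N$. The assumption $a\ne b$ enters through the singularities of this function. Indeed, $\ell_+$ vanishes at
\[
\phi_*=\frac\pi2+\rmi\operatorname{artanh}\frac ab,\qquad\text{and}\qquad
\vartheta_*:=k(\phi_*)=\mu\phi_*-\frac\rmi2=\frac\kappa2+\rmi\nu .
\]

\begin{lemma}\label{lem:k}
The real function $k^{-1}$ extends holomorphically to the plane $\Sigma$ slit along the half-lines $\Re\vartheta\in\frac\kappa2+\kappa\mathbb Z$, $|\Im\vartheta|\ge\nu$. On the rectangle
\[
\mathcal R=\{-\kappa/4\le\Re\vartheta\le5\kappa/4,\ |\Im\vartheta|<\nu\}
\]
it is bounded, and $|\ell_+|^2\asymp|\vartheta-\vartheta_*|$, $|\ell_-|^2\asymp|\vartheta-\overline\vartheta_*|$. As $\vartheta\to\vartheta_*$ in $\mathcal R$, we have $\phi\to\phi_*$, $\Im\ell_+>0$ and
\begin{equation}\label{eq:local}
\rmi(\vartheta-\vartheta_*)=-\frac{\ell_+^2}{2\delta}+O(|\ell_+|^3).
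\end{equation}
\end{lemma}

\begin{proof}
The critical points of $k$ are the points $\phi_*+j\pi$ and their conjugates, and the critical values are the ends of the slits. The function $1/k'$ is bounded outside any uniform neighbourhood of the critical points. Hence the solution of $d\phi/d\vartheta=1/k'(\phi)$ continues along every path of finite length in the simply connected set $\Sigma$.

On the segment from $\pi/2$ to $\phi_*$, the function $k$ runs monotonically from $\kappa/2$ to $\vartheta_*$, and $\ell_+\in\rmi\br_+$. So our branch tends to $\phi_*$. Formula \eqref{eq:local} follows from $k''(\phi_*)=2\rmi$ and $\ell_+'(\phi_*)^2=2\delta$, and it gives $\arg\ell_+\in(\frac\pi4-o(1),\frac{3\pi}4+o(1))$. The remaining claims follow by conjugation and compactness, since $\ell_+\ell_-\ne0$ on $\Sigma$.
\end{proof}

Next we label the trajectories as they cross $\phi=0$. The labels must be exact, since we are looking for exponentially small effects. Put $\Lambda=N_n$ and
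\[
\mathcal D=\{s\in\bc:\ |\Re s|\le\kappa\Lambda/4,\ |\Im s|\le2\nu\Lambda\}.
\]

\begin{lemma}\label{lem:box}
For large $n$ there is a function $h(s,I,t)=O(\Lambda^{-1/2})$, holomorphic for $s\in\mathcal D$, $|I-\Lambda|\le4$ and $2\pi$-periodic in $t\in\br$, such that
\[
\gamma_{\alpha,I}(t)=(t+\alpha,I)+h(t+\alpha,I,t)
\]
solves \eqref{eq:u} while $t+\alpha\in\mathcal D$. Real labels $(\alpha,I)$ give real solutions, and $\Theta\gamma_{\alpha,I}=\gamma_{-\alpha,I}$.
\end{lemma}

\begin{proof}
We solve $(\partial_s+\partial_t)h=F((s,I)+h,t)$ among series $h=\sum_jh_j(s,I)\rme^{\rmi jt}$ with the algebra norm $\sum_j\sup|h_j|$. On a neighbourhood of $\mathcal D\times\{\Lambda\}$ whose radius is a small multiple of $\Lambda$, the variable $\vartheta$ stays in a compact subset of $\Sigma$, so $|\zeta_\pm|\asymp\Lambda^{1/2}$. Expanding $\chi_\pm$ in powers of $\rme^{\pm\rmi t}/\zeta_\pm$, we see that $F$ has zero mean in $t$ and norm $O(\Lambda^{-1/2})$ there. By Cauchy's estimates, $h\mapsto F((s,I)+h,t)$ has Lipschitz constant $O(\Lambda^{-3/2})$ on the unit ball.

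A right inverse of $\partial_s+\partial_t$ is
\[
(\mathcal Gh)_j(s)=\int_{s_j}^s\rme^{\rmi j(s'-s)}h_j(s')\,ds',\qquad s_j=2\rmi\nu\Lambda\operatorname{sgn}j,\quad s_0=0,
\]
with straight paths. The exponential has modulus at most one, so $\|\mathcal G\|=O(\Lambda)$. Since $F$ has zero mean, one integration by parts gives $\|\mathcal GF((s,I),t)\|=O(\Lambda^{-1/2})$. Thus $h\mapsto\mathcal GF((s,I)+h,t)$ is a contraction with a fixed point of the stated size. It commutes with complex conjugation and with $h(s,I,t)\mapsto\operatorname{diag}(-1,1)h(-s,I,-t)$, which gives the symmetries.
\end{proof}

For fixed $t$, the map $(s,I)\mapsto(s,I)+h$ is close to the identity. Hence every solution passing through $|\Re\tau|\le\kappa\Lambda/8$, $|\Im\tau|\le3\nu\Lambda/2$, $|N-\Lambda|\le3$ has a unique label. Adding $2\pi$ to $\alpha$ shifts time by one period, so real labels, with $\alpha\in\bt$, are coordinates on the Poincar\'e section $\phi=0$.

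We follow $\gamma_{\alpha,I}$ for half a turn and define a new label by $\mathcal S\gamma_{\alpha,I}=\gamma_{\alpha_1,I_1}$. In the coordinates
\[
\xi=\alpha+(n+1)\pi,\qquad J=I-N_n,
\]
this defines a map $T_n:(\xi,J)\mapsto(\xi_1,J_1)$. We use the lift $\xi_1=\alpha_1+(n+1)\pi+2\pi n$. The square of $T_n$ is the first return map of the section. The identity $\Theta\mathcal S\Theta=\mathcal S^{-1}$ shows that $T_n$ and its lift are reversible.

\begin{proposition}\label{prop:return}
There is a $z_0>0$ such that, for large $n$, the map $T_n$ is holomorphic on $\{\lambda_n^2\rme^{|\Im\xi|}\le z_0,\ |J|\le1\}$, where it has the form
\[
\xi_1=\xi-\kappa J+P_n(\xi,J),\qquad J_1=J+Q_n(\xi,J),\qquad |P_n|,|Q_n|\le1,
\]
with $P_n,Q_n$ $2\pi$-periodic in $\xi$. As functions of $z=\lambda_n^2\rme^{-\rmi\xi}$ and $J$, they converge locally uniformly on $\{0<|z|<z_0,\ |J|<1\}$ to
\begin{equation}\label{eq:PQ}
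Q_\infty=-\log\Big(1+\frac{\rmi z}{2\kappa}\rme^{\rmi\vartheta_*J}\Big),\qquad
P_\infty=(\vartheta_*+\rmi-\kappa)\,Q_\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $K$ be a large constant and $z_0=2\kappa c\,\rme^{-K}$. The condition on $\xi$ then reads $d_0:=\nu\Lambda-|\Im\alpha|\ge K$. We follow $\gamma_{\alpha,I}$ from $t_0=-\Re\alpha$ to $t_1=t_0+\kappa\Lambda$. Let $t_c$ be the midpoint of this interval, and put $d(t)=d_0+|t-t_c|=O(\Lambda)$.

\emph{The bound.} As long as $|\bu(t)-(t+\alpha,I)|\le1$, we have $\Lambda\vartheta=t+\alpha+O(1)$, uniformly in $K$ and $n$. For large $K$ this implies $\vartheta\in\mathcal R$, and Lemma~\ref{lem:k} gives $1/\zeta_\pm=O(d^{-1/2})$. In particular $|\zeta_\pm|\ge2$. By \eqref{eq:polar}, $\dot\zeta_\pm=O(d^{-1/2})$ and $\dot\phi=O(d^{-1})$. Consider
\[
\widehat\bu=\bu+\rmi\bv_+\log\Big(1+\frac{\rme^{\rmi t}}{\zeta_+}\Big)-\rmi\bv_-\log\Big(1+\frac{\rme^{-\rmi t}}{\zeta_-}\Big)=\bu+O(d^{-1/2}).
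\]
When we differentiate, the explicit time dependence of the logarithms cancels $F$. The other terms contain $\dot\phi/\zeta_\pm$ or $\dot\zeta_\pm/\zeta_\pm^2$, so that
\[
\frac{d\widehat\bu}{dt}=(1,0)+O(d^{-3/2}).
\]
Integration gives
\begin{equation}\label{eq:transit}
\bu(t)=(t+\alpha,I)+O(d_0^{-1/2}).
\end{equation}
For large $K$ this improves the assumed bound, so it holds on all of $[t_0,t_1]$. The same computation shows that $\bu(t)-(t,0)$ varies by $O(M^{-1/2})$ on each of the intervals $[t_0,t_c-M]$ and $[t_c+M,t_1]$.

Write $\bu(t_1)=(t_1+\alpha^+,N^+)$. At time $t_1-\pi$ the solution $\mathcal S\gamma_{\alpha,I}$ lies in the region where labels are defined, and
\begin{equation}\label{eq:newlabel}
\alpha_1=\alpha^++\pi-\kappa N^++O(\Lambda^{-1/2}),\qquad I_1=N^++O(\Lambda^{-1/2}).
\end{equation}
This label does not change if $t_1$ is varied slightly, so it is holomorphic in $(\alpha,I)$. Since $\kappa N_n=(2n+1)\pi$, we obtain $P_n,Q_n=O(K^{-1/2})$. We now fix $K$.

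\emph{The limit.} Fix $z$ and $J$, so that $d_0=\nu\Lambda-\Im\alpha$ is independent of $n$. Along the solution put
\[
G=\exp\rmi(\tau-\vartheta_*N-t).
\]
By \eqref{eq:transit}, $|G|\asymp1$, with constants depending on $z$. Moreover $G(t_0)\to G^-:=\rme^{\rmi(\alpha-\vartheta_*I)}$, and \eqref{eq:Nn} gives
\begin{equation}\label{eq:Gminus}
\frac c{G^-}=-\frac{\rmi z}{2\kappa}\rme^{\rmi\vartheta_*J}.
\end{equation}
Outside $|t-t_c|\le M$, both $N$ and $\log G$ vary by $O(M^{-1/2})$. On this central interval, with $M$ fixed and $n\to\infty$, the variable $\zeta:=\zeta_+$ is bounded, while $\phi-\phi_*$ and $1/w_-$ are $O(\Lambda^{-1/2})$. From \eqref{eq:u} and $\vartheta_*=\mu\phi_*-\rmi/2$ we get
\begin{equation}\label{eq:cons}
\frac d{dt}(N+\log G)=\rmi\mu(\phi-\phi_*)\dot N-\rmi\chi_-=O(\Lambda^{-1/2}).
\end{equation}
By \eqref{eq:local}, $G$ differs by $O(\Lambda^{-1/2})$ from $G_0=\rme^{-\rmi t-\zeta^2/2\delta}$. Also $\dot\zeta=-\rmi\delta/(\zeta+\rme^{\rmi t})+O(\Lambda^{-1/2})$, whence
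\[
\dot G_0=\frac1\delta\,\rme^{-\zeta^2/2\delta}\,\dot\zeta+O(\Lambda^{-1/2}).
\]
At $t=t_c\mp M$ we have $\zeta^2=\pm2\rmi\delta M+O(1)$ and $\Im\zeta>0$. The two values of $\zeta$ therefore lie within $O(M^{-1/2})$ of $\sqrt{2\delta M}\,\rme^{\rmi\pi/4}$ and $\sqrt{2\delta M}\,\rme^{3\rmi\pi/4}$. Letting $n\to\infty$ and then $M\to\infty$, we find
\[
G(t_1)-G(t_0)\longrightarrow\frac1\delta\int_{\infty\rme^{\rmi\pi/4}}^{\infty\rme^{3\rmi\pi/4}}\rme^{-\zeta^2/2\delta}\,d\zeta=-c .
\]
The total change of $\log G$ is $O(K^{-1/2})$, so it tends to the principal value of $\log(1-c/G^-)$, which is $-Q_\infty$ by \eqref{eq:Gminus}. Then \eqref{eq:cons} gives $N^+-I\to Q_\infty$, and the definition of $G$ gives $\alpha^+-\alpha\to(\vartheta_*+\rmi)Q_\infty$. Substitution in \eqref{eq:newlabel} yields \eqref{eq:PQ}. The convergence is locally uniform by Vitali's theorem.
\end{proof}

\section{The limit map}\label{sec:limit}

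In the limit, $z$ is mapped to $z\exp(\rmi\kappa J-\rmi P_\infty)$ and $J$ to $J+Q_\infty$. With the variables
\begin{equation}\label{eq:EZ}
E=\rme^{-J},\qquad Z=\frac{\rmi z}{2\kappa}\,\rme^{(\rmi\vartheta_*-1)J},
\end{equation}
this map becomes
\begin{equation}\label{eq:limit}
E_1=E+Z,\qquad Z_1=Z\,E_1^{-\rmi\kappa}.
\end{equation}
It has a parabolic fixed point at $(1,0)$. The following result is the obstruction to integrability, and it has no exceptional values of $\kappa$.

\begin{proposition}\label{prop:div}
For $\kappa>0$, the map \eqref{eq:limit} has no invariant germ of curve $Z=\Gamma(E)$ with $\Gamma$ holomorphic and having a double zero at $E=1$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma=\sum_{j\ge2}\Gamma_j(E-1)^j$ is such a germ, and put $g(E)=E+\Gamma(E)$. Invariance means
\begin{equation}\label{eq:inv}
\frac{\Gamma(g(E))}{\Gamma(E)}=g(E)^{-\rmi\kappa},\qquad\text{or}\qquad
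g(E)-E=\big(E-g^{-1}(E)\big)E^{-\rmi\kappa}.
\end{equation}
The left side of the first equation is $1+\Gamma'+\Gamma\Gamma''/2+\cdots$. Hence $\Gamma_2=-\rmi\kappa/2$, and the terms of order $j-1$ determine $j\Gamma_j$ from the preceding coefficients. The solution is thus unique. For any function $f$ write $f^*(E)=\overline{f(\overline E)}$. The second equation is also satisfied by $(g^*)^{-1}$, so $g^*=g^{-1}$.

\emph{A parametrization on a half-plane.} In the coordinate $\omega=2/(\kappa(1-E))$, the map $g$ reads $\omega\mapsto\omega-\rmi+\rmi\rho/\omega+O(\omega^{-2})$, and $\rho$ is real because $g^*=g^{-1}$. Substitute $\omega=\omega(y)=y-\rho\log y$, where in this proof $y$ is a complex variable with large real part. Then $g$ becomes
\[
\widehat g(y)=y-\rmi+O(|y|^{-3/2}),\qquad \widehat g^{\,*}=\widehat g^{\,-1}.
\]
The error and its derivative are summable along vertical lines. So the Fatou parametrization $\Psi(y)=\lim_{j\to\infty}\widehat g^{\,j}(y+\rmi j)$ exists on a right half-plane, and
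\[
\Psi(y-\rmi)=\widehat g(\Psi(y)),\qquad \Psi(y)=y+O\big((\Re y)^{-1/2}\big).
\]
The function $\Psi^*$ has the same two properties. Therefore $\Psi^{-1}\circ\Psi^*-\mathrm{id}$ has period $\rmi$ and tends to zero as $\Re y\to\infty$, which makes it $O(\rme^{-2\pi\Re y})$.

Put $U(y)=2/(\kappa\,\omega(\Psi(y)))$. Then $1-U(y-\rmi)=g(1-U(y))$, and on a right half-plane
\begin{equation}\label{eq:Uest}
U=\frac2{\kappa y}+O(|y|^{-3/2}),\qquad U'=O(|y|^{-2}),\qquad U-U^*=O(|y|^{-2}\rme^{-2\pi\Re y}).
\end{equation}
By the first estimate, $U(y)=\int_0^\infty\rme^{-uy}\widehat U(u)\,du$, where for any large $R$
\[
\widehat U(u)=\frac2\kappa+\frac1{2\pi\rmi}\int_{\Re y=R}\Big(U(y)-\frac2{\kappa y}\Big)\rme^{uy}\,dy .
\]
The function $\widehat U$ is \emph{continuous on $[0,\infty)$} and exponentially bounded, with $\widehat U(0)=2/\kappa$. Letting $R\to\infty$ and using the last estimate in \eqref{eq:Uest}, we see that it is real on $[0,2\pi]$.

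\emph{Positivity.} Define
\[
V(y)=\rmi\big(U(y+\tfrac\rmi2)-U(y-\tfrac\rmi2)\big),\qquad H=-\frac{V'}V,\qquad W=-\log(1-U).
\]
We have $V(y-\frac\rmi2)=\rmi\Gamma(1-U(y))$. As $\Gamma$ has a double zero, \eqref{eq:Uest} gives $H=O(|y|^{-1})$. By the Paley--Wiener theorem, $H$ is the Laplace transform of a locally square integrable function $\widehat H$. Equation \eqref{eq:inv} says that $V(y-\frac\rmi2)=V(y+\frac\rmi2)\rme^{\rmi\kappa W(y)}$, so
\[
H(y-\tfrac\rmi2)-H(y+\tfrac\rmi2)=-\rmi\kappa W'(y).
\]
Taking inverse Laplace transforms, and writing $\star$ for convolution, we obtain
\[
\widehat V=2\sin\tfrac u2\;\widehat U,\qquad
\widehat W=\sum_{j\ge1}\frac{\widehat U^{\star j}}j,\qquad
2\sin\tfrac u2\;\widehat H=\kappa u\,\widehat W,\qquad
u\,\widehat V=\widehat H\star\widehat V .
\]
The third identity holds almost everywhere. The others hold everywhere, by continuity.

By the first identity, $\widehat V$ is positive for small $u>0$ and vanishes at $2\pi$. Let $u_1$ be its first zero in $(0,2\pi]$. On $(0,u_1)$ we have $\widehat U>0$, hence $\widehat W>0$, hence $\widehat H>0$ almost everywhere. The last identity now gives $u_1\widehat V(u_1)>0$, a contradiction.
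\end{proof}

\section{The non-integrable case}\label{sec:chaos}

We return to finite $n$, and first show that $T_n$ is close to a pendulum on a wide complex strip. We abbreviate $\lambda=\lambda_n$ and put
\[
\xi=p+\rmi q,\qquad \varrho=\lambda\cosh\frac q2,\qquad f_0(\xi)=2\lambda\sin\frac\xi2 .
\]
The graph of $f_0$ is the pendulum separatrix. Note that $f_0f_0'=\lambda^2\sin\xi$, $|f_0|\le2\varrho$ and $|f_0'|\le\varrho$. From here on, the constants in $O(\cdot)$ are independent of $n$ and of the small number $\eta$ below.

\begin{lemma}\label{lem:pend}
For large $n$ the lift of $T_n$ has a real fixed point $(0,J_n^*)$, with $J_n^*\to0$. Put $Y=-\kappa(J-J_n^*)$. For every small $\eta>0$ and all $n\ge n(\eta)$,
\begin{equation}\label{eq:pend}
\xi_1=\xi+Y+O(\eta|f_0|),\qquad Y_1=Y+f_0f_0'+O(\eta\varrho|f_0|)
\end{equation}
on the set where $|p|\le3\pi/2$, $\varrho\le\eta$ and $|Y|\le2|f_0(\xi)|$.
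\end{lemma}

\begin{proof}
By Proposition~\ref{prop:return}, the $j$-th Fourier coefficients of $P_n$ and $Q_n$ are at most $(\lambda^2/z_0)^{|j|}$. Their limits are read off from the Laurent expansion on $|z|=z_0/2$, and from the reality of $T_n$. For $|J|\le3/4$ and small $\varrho$ this gives
\begin{equation}\label{eq:fourier}
\begin{aligned}
P_n&=\langle P_n\rangle(J)+O(\varrho^2),\\
Q_n&=\langle Q_n\rangle(J)-\frac{\lambda^2}\kappa\sin\xi+\big(o(1)+O(|J|)\big)\varrho^2+O(\varrho^4).
\end{aligned}
\end{equation}
Here the means $\langle P_n\rangle$, $\langle Q_n\rangle$ and their derivatives tend to zero uniformly.

Reversibility gives $Q_n(-\xi_1,J_1)=-Q_n(\xi,J)$. By analytic continuation this holds for real $\xi$ and complex $|J|\le1/2$. Thus
\[
\langle Q_n\rangle(J_1)+\langle Q_n\rangle(J)=O(\lambda^2),\qquad J_1-J=\langle Q_n\rangle(J)+O(\lambda^2).
\]
Since $\langle Q_n\rangle'=o(1)$, it follows that $\langle Q_n\rangle=O(\lambda^2)$ on $|J|\le1/2$.

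By Rouch\'e's theorem, $-\kappa J+P_n(0,J)$ has a single zero $J_n^*$ in this disc, which is real and tends to zero. If $T_n(0,J_n^*)=(0,J_1)$, then $T_n(0,J_1)=(0,J_n^*)$ by reversibility. So $J_1$ is also a zero, and $J_1=J_n^*$. Evaluating \eqref{eq:fourier} at this fixed point gives $\langle Q_n\rangle(J_n^*)=o(\lambda^2)$. Cauchy's estimate then gives $\langle Q_n\rangle(J)=o(\lambda^2)+O(\lambda^2|Y|)$ for $J$ near $J_n^*$.

Consequently, for $\varrho\le\eta$ and $|Y|\le8\varrho$,
\[
\xi_1-\xi-Y=O(\eta\varrho),\qquad Y_1-Y-\lambda^2\sin\xi=O(\eta\varrho^2).
\]
This proves \eqref{eq:pend} for $|\xi|\ge1$, where $|f_0|\asymp\varrho$. For $|\xi|\le1$ we have $|f_0|\asymp\lambda|\xi|$. Both remainders vanish at the origin, and \eqref{eq:pend} follows from Schwarz's lemma on the polydisc $|\xi|\le1$, $|Y|\le8\lambda$.
\end{proof}

We now construct the unstable manifold as a graph, up to a height where the limit map is visible. Define $L$ by $\lambda\cosh(L/2)=\eta$, and consider the convex domain
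\[
D=\{\xi:\ |p|<3\pi/2,\ \ |q|+p^2/4<L\}.
\]

\begin{lemma}\label{lem:graph}
For every small $\eta$ and all $n\ge n(\eta)$, the fixed point is a saddle with multipliers $\big(1+\lambda(1+O(\sqrt\eta))\big)^{\pm1}$. Its unstable manifold contains the graph $Y=f_n(\xi)$ of a holomorphic function on $D$, real on the real axis, with $|f_n-f_0|\le|f_0|/2$.
\end{lemma}

\begin{proof}
Let $\beta(\xi)=\sqrt\eta\,\rme^{p^2/4}$, which is $O(\sqrt\eta)$ on $D$. Let $\mathcal F$ be the set of functions $f=f_0(1+m)$ with $m$ holomorphic on $D$, real on the real axis, and $|m|\le\beta$. This set is convex, and compact for locally uniform convergence. We will use twice the inequality
\begin{equation}\label{eq:elem}
p\sin\frac p2+2\cos\frac p2>\frac32\qquad(|p|\le3\pi/2).
\end{equation}
It holds because the left side is even, has derivative $\frac p2\cos\frac p2$, and exceeds $3/2$ at $0$ and at $3\pi/2$.

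Let $(\xi_1,Y_1)$ be the image of $(\xi,f(\xi))$, and write $\xi_1=g_f(\xi)$ and $Y_1=f_0(\xi_1)(1+m_1)$. By \eqref{eq:pend}, $\xi_1-\xi=f_0\,(1+m+O(\eta))$, so
\begin{equation}\label{eq:step}
p_1-p=2\varrho\sin\tfrac p2+O(\sqrt\eta\,\varrho),\qquad
q_1-q=2\varrho\cos\tfrac p2\tanh\tfrac q2+O(\sqrt\eta\,\varrho).
\end{equation}
Moreover,
\[
f_0(\xi_1)=f_0\big(1+f_0'(1+m)+O(\eta\varrho)\big),\qquad Y_1=f_0\big(1+m+f_0'+O(\eta\varrho)\big).
\]
Dividing, and using $m^2=O(\eta)$, we get $m_1=(1-2f_0')m+O(\eta\varrho)$. Since $\Re f_0'=\varrho\cos\frac p2$,
\[
\frac{|m_1|}{\beta(\xi)}\le1-2\varrho\cos\tfrac p2+O(\sqrt\eta\,\varrho),\qquad
\frac{\beta(\xi_1)}{\beta(\xi)}=1+\varrho\,p\sin\tfrac p2+O(\sqrt\eta\,\varrho).
\]
By \eqref{eq:elem}, $|m_1|\le\beta(\xi_1)$ when $\eta$ is small.

Let $D'\subset D$ be obtained by lowering both bounds in the definition of $D$ by $\lambda/2$. At a point of $\partial D'$, one of the convex functions $|p|$ and $|q|+p^2/4$ attains its bound. Its derivative along the vector $\xi_1-\xi$ is at least $\varrho\ge\lambda$. For $|p|$ this is clear from \eqref{eq:step}. For the other function it follows from \eqref{eq:step} and \eqref{eq:elem}, because there $|q|>L-6\to\infty$. Hence the segment from $\xi$ to $\xi_1$ avoids $D'$, and $\xi_1\notin\overline D$. By the argument principle, $g_f$ takes every value in $D$ exactly once in $D'$.

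The image of the graph of $f$ therefore contains the graph of a new element of $\mathcal F$, which depends continuously on $f$. The Schauder--Tychonoff theorem gives a fixed point $f_n$ of this transformation.

The multiplier along its graph is $g_{f_n}'(0)=1+\lambda(1+O(\sqrt\eta))$. By reversibility, the graph of $f_n(-\xi)$ is invariant with the reciprocal multiplier, so the origin is a saddle. Finally, $g_{f_n}^{-1}$ maps $D$ into a relatively compact subset and fixes $0$. Its iterates converge to $0$, so the graph lies in the unstable manifold.
\end{proof}

We fix a small $\eta$. On the cylinder, the stable manifold contains the graphs of $f_n(\pm2\pi-\xi)$ near $\xi=\pm\pi$. These meet the graph of $f_n$ at $\xi=\pm\pi$, giving two homoclinic points.

\begin{proposition}\label{prop:split}
For all large $n$, the stable and unstable curves cross topologically at one or both of these points.
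\end{proposition}

\begin{proof}
The difference $f_n(\xi)-f_n(\pm2\pi-\xi)$ is analytic and odd about $\pm\pi$. It changes sign there unless it vanishes identically. Suppose that both differences vanish identically for infinitely many $n$.

The domain $D$ contains the rectangle $|p|<3\pi/2$, $|q|<L-6$. By the two reflections, $f_n$ extends to a $4\pi$-periodic holomorphic function on the strip $|q|<L-6$. The bound $|f_n-f_0|\le|f_0|/2$ persists, since $f_0$ has the same symmetries. By the identity theorem, the invariance equation $Y_1=f_n(\xi_1)$ holds on the part of the graph with $|q|<L-7$.

We can thus regard $f_n$ as a function of $v=\lambda\rme^{-\rmi\xi/2}$. In this variable
\[
z=v^2,\qquad f_0=\rmi\,(v-\lambda^2/v),
\]
and the strip $|q|<L-7$ becomes an annulus that tends to the punctured disc $0<|v|<2\eta\rme^{-7/2}$. By Montel's theorem, a subsequence converges there to a function $f_\infty$ with $|f_\infty-\rmi v|\le|v|/2$. This function is holomorphic at $v=0$, where it has a simple zero.

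By Proposition~\ref{prop:return} and $J_n^*\to0$, the curve $(z,J)=(v^2,-f_\infty(v)/\kappa)$ is invariant under the limit map. In the variables \eqref{eq:EZ}, $E-1$ has a simple zero in $v$ and $Z$ has a double zero. The curve is therefore a graph $Z=\Gamma(E)$ of the kind excluded by Proposition~\ref{prop:div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<J_\circ<1/(4\mu)$ with $\kappa J_\circ/2\pi$ Diophantine. By \eqref{eq:fourier}, $T_n$ converges to $(\xi-\kappa J,J)$ on a fixed complex neighbourhood of $\bt\times[-1/2,1/2]$. So (R1) gives invariant curves near $J=\pm J_\circ$. They are invariant under the return map $T_n^2$, and the trajectories through them form two tori. For real labels $d_0=\nu N_n$, so by \eqref{eq:transit} the value of $r^2$ changes by $o(1)$ during a turn. This proves (i).

The fixed point of Lemma~\ref{lem:pend} satisfies $\alpha_1=\alpha-2\pi n$, which means that $\mathbf r(t+(2n+1)\pi)=-\mathbf r(t)$. The corresponding orbit makes one turn in time $2\pi(2n+1)$, and its multipliers are those of $T_n^2$. Since $\eta$ in Lemma~\ref{lem:graph} is arbitrarily small, (ii) follows.

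The homoclinic orbits of Proposition~\ref{prop:split} lie within $O(\lambda_n)$ of $J=J_n^*$, and so between the two invariant curves. By (R2), $T_n^2$ has a horseshoe in this annulus. The return time is bounded, so the horseshoe generates a compact hyperbolic set of positive entropy for the flow, and hence for the stroboscopic map. This proves (iii).

Finally, an analytic first integral restricts to an invariant function of $T_n^2$, which is constant on the annulus by (R3). The integral is then constant on $\mathcal L_n$, and (iv) follows by analytic continuation.
\end{proof}

\begin{remark}
Consecutive layers are $2/\mu$ apart in $r^2$. Hence $|r(t)^2-r(0)^2|$ is bounded along all trajectories by a constant that depends only on the state. The probability enclosed by each torus is conserved, so an ensemble that gives one of these regions a weight different from its Born weight never relaxes to $|\psi|^2$.
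\end{remark}

\begin{remark}
In any dimension, a state of the two lowest levels is proportional to $(\cala\rme^{\rmi t}+\sqrt2\,\mathbf c\cdot\mathbf r)\rme^{-r^2/2}$, with $\mathbf c$ a complex vector. If $\Re\mathbf c$ and $\Im\mathbf c$ are independent, the motion takes place in planes parallel to them and is the one studied here. These planes contain horseshoes exactly when $\cala\,(\mathbf c\cdot\mathbf c)\ne0$.
\end{remark}

\section{Conclusion}

For the one-vortex states of the two lowest levels, the shape of the vortex path decides whether the quantum trajectories are integrable. Table~\ref{tab} gives the resulting classification. Its first two rows were proved in \cite{BLVW}. The third is Theorem~\ref{thm:main}, which holds for all amplitudes, including those far from the integrable cases.

\begin{table}[ht]
\centering
{\footnotesize
\begin{tabular}{llll}
\hline
Amplitudes & Vortex path & Analytic first integral & Horseshoes\\
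\hline
$A=0$ & point & $r^2$ & none\\
$A\ne0$, $B=C$ & circle & $|\psi|^2$ & none\\
$A\ne0$, $B\ne C$ & non-circular ellipse & none & near $r^2=N_n$, for all large $n$\\
\hline
\end{tabular}}
\caption{{\footnotesize Classification of the Bohmian dynamics of the states \eqref{eq:psi}.}}
\label{tab}
\end{table}

The proof uses a compactness argument, so it gives no value for $n_0$ and no explicit lower bound for the entropy. The horseshoes we find lie in thin distant resonances, and are distinct from the large chaotic sea seen in the plots of \cite{BLVW}. Whether the chaotic trajectories have positive Born measure is left open.

\begin{thebibliography}{99}
\small
\bibitem{BFLS} I. Baldom\'a, A. Florio, M. Leguil and T. M.-Seara, Chaoticity of generic analytic convex billiards, arXiv:2605.19897 (2026).
\bibitem{BGM} I. Baldom\'a, D. Gil-Rams and P. Mart\'in, Splitting of separatrices in generalized standard maps, arXiv:2611.19842 (2026).
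\bibitem{Bohm} D. Bohm, A suggested interpretation of the quantum theory in terms of ``hidden'' variables I, \emph{Phys. Rev.} 85 (1952), 166--179.
\bibitem{BLVW} F. Borondo, A. Luque, J. Villanueva and D. A. Wisniacki, A dynamical systems approach to Bohmian trajectories in a 2D harmonic oscillator, \emph{J. Phys. A} 42 (2009), 495103; arXiv:0907.0534.
\bibitem{BW} K. Burns and H. Weiss, A geometric criterion for positive topological entropy, \emph{Comm. Math. Phys.} 172 (1995), 95--118.
\bibitem{Chirikov} B. V. Chirikov, A universal instability of many-dimensional oscillator systems, \emph{Phys. Rep.} 52 (1979), 263--379.
\bibitem{CT} G. Contopoulos and A. C. Tzemos, Chaos in Bohmian quantum mechanics: a short review, arXiv:2009.05867 (2020).
\bibitem{EKC} C. Efthymiopoulos, C. Kalapotharakos and G. Contopoulos, Origin of chaos near critical points of quantum flow, \emph{Phys. Rev. E} 79 (2009), 036203.
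\bibitem{Frisk} H. Frisk, Properties of the trajectories in Bohmian mechanics, \emph{Phys. Lett. A} 227 (1997), 139--142.
\bibitem{Gel} V. Gelfreich, A proof of the exponentially small transversality of the separatrices for the standard map, \emph{Comm. Math. Phys.} 201 (1999), 155--216.
\bibitem{GS} V. Gelfreich and D. Sauzin, Borel summation and splitting of separatrices for the H\'enon map, \emph{Ann. Inst. Fourier} 51 (2001), 513--567.
\bibitem{Katok} A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, \emph{Publ. Math. IH\'ES} 51 (1980), 137--173. See also the supplement by A. Katok and L. Mendoza in A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.
\bibitem{Laz} V. F. Lazutkin, Splitting of separatrices for the Chirikov standard map, \emph{J. Math. Sci.} 128 (2005), 2687--2705 (Russian original 1984).
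\bibitem{Moser} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973, Chapter III.
\bibitem{Sauzin} D. Sauzin, A new method for measuring the splitting of invariant manifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 159--221.
\bibitem{Sev} M. B. Sevryuk, \emph{Reversible Systems}, Lecture Notes in Mathematics 1211, Springer, 1986.
\bibitem{Suris} Yu. B. Suris, On the complex separatrices of some standard-like maps, \emph{Nonlinearity} 7 (1994), 1225--1236.
\bibitem{Und} N. G. Underwood, Extreme quantum nonequilibrium, nodes, vorticity, drift, and relaxation retarding states, arXiv:1705.06757 (2017).
\bibitem{VW} A. Valentini and H. Westman, Dynamical origin of quantum probabilities, \emph{Proc. R. Soc. A} 461 (2005), 253--272.
\bibitem{WP} D. A. Wisniacki and E. R. Pujals, Motion of vortices implies chaos in Bohmian mechanics, \emph{Europhys. Lett.} 71 (2005), 159--165.
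\bibitem{Zehnder} E. Zehnder, Homoclinic points near elliptic fixed points, \emph{Comm. Pure Appl. Math.} 26 (1973), 131--182.
\end{thebibliography}

\end{document}
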